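\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=72pt]{geometry}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\title{On the Bisectional Curvature of a Quaternionic Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macia, Semmelmann and Weingart proved that the quaternionic bisectional curvature takes negative values on every Wolf space other than $\HP^n$, and that $\HP^n$ is the only complete quaternion--Kähler manifold of positive scalar curvature on which it is non--negative. We give short proofs of both results by working on a single quaternionic line, where the bisectional curvature reduces to one sectional curvature. No classification of root systems or symmetric spaces is needed, and neither are twistor spaces or the theorem of Mok and Zhong.
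\end{abstract}

\maketitle

\section{Introduction}

Quaternion--Kähler manifolds are the Riemannian manifolds $(M^{4n},g)$ with holonomy in $\mathrm{Sp}(n)\cdot\mathrm{Sp}(1)$. Wolf \cite{wolf} constructed a symmetric one of positive scalar curvature from every compact simple Lie algebra other than $\fsp(1)$. LeBrun and Salamon \cite{LS} conjectured that there are no further complete examples of positive scalar curvature. Brendle and Semmelmann \cite{BS} confirmed this for non--negative sectional curvature, and proofs of the full conjecture have recently been announced, see e.g.\ \cite{HLW,OAI}. We use none of these rigidity results.

An earlier approach, due to Chow and Yang \cite{CY}, assumes that the \emph{quaternionic bisectional curvature} is non--negative. Macia, Semmelmann and Weingart showed how restrictive this is. Their main theorem \cite[Theorem 4.3]{MSW} says that \emph{on every Wolf space other than $\HP^n$ a suitable long root produces negative quaternionic bisectional curvature}. For the proof they compute the curvature on all pairs of root spaces, quote a scalar curvature formula from \cite{SW}, and go through the list of irreducible root systems. They also show that \emph{the condition of Chow and Yang characterizes $\HP^n$} \cite[Corollary 3.3]{MSW}. That proof uses the curvature of the twistor space, the theorem of Mok and Zhong \cite{MZ}, and the determination of the Wolf spaces with symmetric twistor space.

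In this article we deduce both results from the identity
\[
 K_{\HH,I}(X,JX)\;=\;3c-S_I(X),\qquad c:=\frac{\kappa}{8n(n+2)},
\]
where $X$ is a unit vector, $\kappa$ is the scalar curvature and $S_I(X)$ is the sectional curvature of the plane spanned by $X$ and $IX$. Unless the curvature is that of $\HP^n$, the first Bianchi identity yields a plane with $S_I(X)>2c$. It remains to improve this to $S_I(X)\geq 4c$. On a Wolf space the improvement is the integrality of one Cartan number, and it produces the long root at the same time (see Theorem \ref{main}). In general it follows by commuting one pair of covariant derivatives (see Theorem \ref{gap}). The two arguments are independent of each other.

Several ideas come from earlier work. Bounding the sectional curvature of a symmetric space by root lengths goes back to Helgason \cite{helgason}; sharp estimates for Wolf spaces are given in \cite{MoSW}. The inequality $\max S_I(X)\geq4c$ is due to Brendle \cite[Section 4]{brendle}, who built on a maximum principle of Berger \cite{berger} and applied the result to isotropic curvature. Brendle's proof uses the formula for the Laplacian of the curvature tensor, a computation of its cross terms, and second variation estimates in $X$. Following Berger, \cite{BS} takes the trace of the second derivatives only over the orthogonal complement of the quaternionic line through $X$. We take it over the line itself, which makes those three ingredients unnecessary.

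\section{Curvature of Quaternion--Kähler Manifolds}

Let $(M^{4n},g)$ be a connected quaternion--Kähler manifold with $\kappa>0$. A \emph{quaternionic triple} at $p\in M$ is a basis $I,J,K$ of the defining parallel subbundle of $\operatorname{End}T_pM$ with $I^2=J^2=K^2=IJK=-\mathrm{id}$. Our conventions are
\[
 R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X},\qquad R(X,Y,U,V)=g(R_{X,Y}U,V),
\]
and $(X\wedge Y)U=g(X,U)Y-g(Y,U)X$.

An algebraic curvature tensor $A$ is of \emph{hyperkähler type} if every $A_{X,Y}$ commutes with $I,J,K$. Such a tensor is Ricci flat, and by pair symmetry it satisfies $A_{IX,IY}=A_{JX,JY}=A_{X,Y}$. Alekseevskii's decomposition (see \cite[Theorem 3.1]{salamon}) states that $\kappa$ is constant and $R=W+R^{\HP}$, where $W$ is of hyperkähler type and
\begin{equation}\label{hp}
\begin{split}
 R^{\HP}_{X,Y}\;=\;&-\frac c2\,\big(X\wedge Y+IX\wedge IY+JX\wedge JY+KX\wedge KY\big)\\
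 &-c\,\big(g(IX,Y)\,I+g(JX,Y)\,J+g(KX,Y)\,K\big)
\end{split}
\end{equation}
is the parallel tensor modelled on the curvature of $\HP^n$ with scalar curvature $\kappa=8n(n+2)c$. The first line of \eqref{hp} commutes with $I,J,K$. For $n=1$ the decomposition is, as usual, part of the definition.

\subsection{Curvature of a quaternionic line}

\begin{Definition}[Quaternionic Bisectional Curvature \cite{CY,MSW}]
For $X,Y\in T_pM$ put
\[
 K_{\HH,I}(X,Y)\;:=\;R(X,IX,IY,Y)+c\,\big(g(JX,Y)^2+g(KX,Y)^2\big).
\]
This does not depend on how $I$ is completed to a quaternionic triple. For quaternionic lines $L_1,L_2\subseteq T_pM$, the number $K_\HH(L_1,L_2)$ is the infimum of $K_{\HH,I}(X,Y)$ over all $I$ and all unit vectors $X\in L_1$, $Y\in L_2$.
\end{Definition}

For a unit vector $X$ we write $S_I(X):=R(X,IX,IX,X)$.

\begin{Lemma}[Reduction to Sectional Curvature]\label{line}
Unit vectors $X\in T_pM$ and $Y\in\spn\{JX,KX\}$ satisfy
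\begin{equation}\label{key}
 S_I(X)=2c+W(X,IX,IX,X),\qquad K_{\HH,I}(X,Y)=3c-S_I(X).
\end{equation}
If $W\neq0$ at $p$, then $S_I(X)>2c$ for some $I$ and some unit vector $X\in T_pM$.
\end{Lemma}

\begin{proof}
After rotating $J,K$ we may assume $Y=JX$. By \eqref{hp} the endomorphism
\[
 R^{\HP}_{X,IX}=-c\,(X\wedge IX-JX\wedge KX+I)
\]
sends $IX$ to $2cX$ and $KX$ to $0$. This gives the first formula. Since $W_{X,IX}$ commutes with $J$ and $KX=-JIX$, it also gives
\[
 R(X,IX,KX,JX)=W(X,IX,KX,JX)=-W(X,IX,IX,X)=2c-S_I(X).
\]
Adding $c$ proves the second formula.

Now sum the last display over the cyclic permutations of $I,J,K$. The first Bianchi identity yields $S_I(X)+S_J(X)+S_K(X)=6c$. So if no $S_I(X)$ exceeds $2c$, then all of them equal $2c$, and $W(X,IX,IX,X)$ vanishes identically at $p$. A curvature tensor of Kähler type with zero holomorphic sectional curvature is zero \cite[Ch.~IX, Proposition 7.1]{KN}, hence $W=0$ at $p$.
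\end{proof}

\subsection{Rigidity of the quaternionic projective space}
The following is a quantitative form of the rigidity statement in \cite[Corollary 3.3]{MSW}. It is not needed in Section \ref{wolfsec}.

\begin{Theorem}[A Gap for the Quaternionic Bisectional Curvature]\label{gap}
Let $M$ be a complete quaternion--Kähler manifold with $\kappa>0$ which is not isometric to $\HP^n$ up to scale. Then some quaternionic line $L$ satisfies
\[
 K_\HH(L,L)\;\leq\;-\frac{\kappa}{8n(n+2)}.
\]
In particular, only $\HP^n$ can have non--negative quaternionic bisectional curvature.
\end{Theorem}

\begin{proof}
By Myers' theorem $M$ is compact. If $W$ vanished identically, $M$ would be locally isometric to $\HP^n$. Being orientable, it would be simply connected by Synge's theorem, and hence equal to $\HP^n$. So by Lemma \ref{line} the function $W(X,IX,IX,X)$, with $|X|=1$, attains a maximum $\mu>0$ at some $(p,I,X)$. By \eqref{key} we have $K_{\HH,I}(X,JX)=c-\mu$, so it suffices to prove $\mu\geq2c$.

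Extend all tensors complex multilinearly. The vectors
\[
 u:=\tfrac1{\sqrt2}(X-iIX),\qquad v:=J\bar u=\tfrac1{\sqrt2}(JX-iKX)
\]
lie in the $i$--eigenspace $V$ of $I$ and are orthonormal for the Hermitian product $g(z,\bar z')$. Every tensor $A$ of hyperkähler type satisfies
\begin{equation}\label{type}
 A_{u,v}=A_{\bar u,\bar v}=0,\qquad A_{v,\bar v}=-A_{u,\bar u},\qquad A(u,\bar u,u,\bar u)=A(X,IX,IX,X).
\end{equation}

We first evaluate $B:=R_{u,\bar v}$. The function $W(z,\bar z,z,\bar z)$ on $V$ has gradient $4W_{z,\bar z}z$, and its maximum on the unit sphere is attained at $u$. Hence $W_{u,\bar u}u=\mu u$. The first Bianchi identity and \eqref{type} then give $W_{u,\bar v}v=W_{v,\bar v}u=-\mu u$. By \eqref{hp} we have $R^{\HP}_{u,\bar v}=-2c\,u\wedge\bar v$, with no contribution from the second line, so $B$ commutes with $J$. As $\bar u=-Jv$, we obtain
\begin{equation}\label{B}
 Bv=(2c-\mu)\,u,\qquad B\bar u=-(2c-\mu)\,\bar v,\qquad Bu=W_{u,\bar v}u.
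\end{equation}

Because $R^{\HP}$ is parallel, $W$ satisfies the second Bianchi identity. The covariant derivatives of $W$ are again of hyperkähler type, so with \eqref{type} this identity gives
\[
 (\nabla^2_{\bar v,v}W)_{u,\bar u}=(\nabla^2_{\bar v,u}W)_{v,\bar u},\qquad
 (\nabla^2_{u,\bar u}W)_{u,\bar u}=-(\nabla^2_{u,\bar u}W)_{v,\bar v}=-(\nabla^2_{u,\bar v}W)_{v,\bar u}.
\]
We add these equations and apply the Ricci identity and \eqref{B}:
\begin{align*}
 &(\nabla^2_{\bar v,v}W+\nabla^2_{u,\bar u}W)(u,\bar u,u,\bar u)\\
 &\quad=W(Bv,\bar u,u,\bar u)+W(v,B\bar u,u,\bar u)+W(v,\bar u,u,B\bar u)+W(v,\bar u,Bu,\bar u)\\
 &\quad=3\mu\,(2c-\mu)+|W_{u,\bar v}u|^2.
\end{align*}
Here each of the first three terms equals $\mu(2c-\mu)$, because $W(v,\bar v,u,\bar u)$ and $W(v,\bar u,u,\bar v)$ both equal $-\mu$. The fourth term is $g(Bu,W_{\bar u,v}\bar u)=|W_{u,\bar v}u|^2$.

The real part of the left hand side is
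\[
 \frac12\sum_{Z\in\{X,IX,JX,KX\}}(\nabla^2_{Z,Z}W)(X,IX,IX,X).
\]
Each summand is non--positive. Indeed, it is the second derivative of our function at its maximum, when $I$ and $X$ are transported parallelly along the geodesic in direction $Z$. Thus $3\mu(2c-\mu)\leq0$, and $\mu\geq2c$.
\end{proof}

\section{Wolf spaces}\label{wolfsec}

\subsection{Wolf's construction}
We recall the construction from \cite{wolf}. Let $\fg\not\cong\fsp(1)$ be a compact simple Lie algebra, let $g=\langle\cdot,\cdot\rangle$ be a negative multiple of its Killing form, and let $\ft\subseteq\fg$ be maximal abelian. We regard the roots as vectors in $\ft$, so that $H\in\ft$ acts on the root space $\fg^\alpha\subseteq\fg\otimes\CC$ by $i\langle\alpha,H\rangle$. Put $L_\alpha:=(\fg^\alpha\oplus\fg^{-\alpha})\cap\fg$.

A \emph{Wolf root} $\lambda$ is a root which is highest for some ordering, i.e.\ a long root. Let $\Delta_1$ be the set of roots $\alpha$ with $2\langle\alpha,\lambda\rangle=|\lambda|^2$. The Wolf space $M$ is the simply connected symmetric space given by the orthogonal decomposition $\fg=\fk\oplus\fm$ with
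\[
 \fk=\fsp(1)\oplus\fk_1\supseteq\ft,\qquad \fm=\bigoplus_{\alpha\in\Delta_1}L_\alpha.
\]
Here $\fsp(1)=\RR\lambda\oplus L_\lambda$, and $\fk_1$ is its centralizer. The element $I:=2\lambda/|\lambda|^2$ extends to an orthogonal basis $I,J,K$ of $\fsp(1)$, consisting of vectors of equal length, which acts on $\fm=T_oM$ as a quaternionic triple. For $\alpha\in\Delta_1$, $0\neq X\in L_\alpha$ and $H\in\ft$ we have
\begin{equation}\label{roots}
 [H,X]=\langle\alpha,H\rangle\,IX,\qquad L_{\lambda-\alpha}=\spn\{JX,KX\}.
\end{equation}
As on every symmetric space, $R_{X,Y}=-\ad[X,Y]$ on $\fm$. The Wolf space of $\fsp(n+1)$ is $\HP^n$.

\subsection{Quaternionic bisectional curvature of Wolf spaces}

\begin{Lemma}[Root Lengths as Sectional Curvatures]\label{length}
On a Wolf space $|\lambda|^2=4c$. For $\alpha\in\Delta_1$ the plane $L_\alpha$ has sectional curvature $|\alpha|^2$, and no plane has sectional curvature greater than $\max_{\alpha\in\Delta_1}|\alpha|^2$.
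\end{Lemma}

\begin{proof}
All three claims follow from the invariance of the scalar product:
\begin{equation}\label{inv}
 g([X,Y],H)=g([H,X],Y)\qquad\text{for }X,Y\in\fm,\ H\in\fk.
\end{equation}
Take $H=I,J,K$, which have squared length $4/|\lambda|^2$. We find that the $\fsp(1)$--component of $R_{X,Y}$ is the second line of \eqref{hp} with $|\lambda|^2/4$ in place of $c$. So $R$ differs from the tensor \eqref{hp}, formed with this constant, by a tensor of hyperkähler type. Comparing scalar curvatures gives $c=|\lambda|^2/4$. This also verifies the decomposition of $R$ when $n=1$.

The plane spanned by orthonormal vectors $X,Y\in\fm$ has sectional curvature $|[X,Y]|^2$. If $X\in L_\alpha$ and $Y=IX$, then $[X,Y]$ commutes with $\ft$ by \eqref{roots}. Hence it lies in $\ft$, and it equals $\alpha$ by \eqref{inv}. For an arbitrary plane we conjugate by the isotropy group to achieve $H:=[X,Y]\in\ft$. Then \eqref{inv} and \eqref{roots} give
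\[
 |H|^2=g([H,X],Y)\leq|H|\,\max_{\alpha\in\Delta_1}|\alpha|.\qedhere
\]
\end{proof}

\begin{Theorem}[Long Roots and Negative Curvature {\cite[Theorem 4.3]{MSW}}]\label{main}
Let $\fg$ be a compact simple Lie algebra not isomorphic to any $\fsp(m)$, $m\geq1$, and let $\lambda$ be any Wolf root. Then there is a root $\alpha$ with $|\alpha|^2=2\langle\alpha,\lambda\rangle=|\lambda|^2$. For every such root and all non--zero $X\in L_\alpha$, $Y\in L_{\lambda-\alpha}$ we have
\[
 K_{\HH,I}(X,Y)\;=\;-\frac{\kappa}{8n(n+2)}\,g(X,X)\,g(Y,Y)\;<\;0.
\]
Thus $K_\HH$ takes negative values on every compact Wolf space other than $\HP^n$.
\end{Theorem}

\begin{proof}
Since $\fg$ is simple, $\fk=[\fm,\fm]$ acts faithfully on $\fm$. So $R$ determines the Lie algebra $\fg\cong\spn\{R_{X,Y}\}\oplus\fm$, and $R=R^{\HP}$ would force $\fg\cong\fsp(n+1)$. Therefore $W\neq0$.

By Lemma \ref{line} some plane has sectional curvature greater than $2c$. By Lemma \ref{length} some $\alpha\in\Delta_1$ therefore has $|\alpha|^2>2c=|\lambda|^2/2$. The Cartan number
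\[
 \frac{2\langle\alpha,\lambda\rangle}{|\alpha|^2}=\frac{|\lambda|^2}{|\alpha|^2}
\]
is then a positive integer less than $2$, so $|\alpha|=|\lambda|$.

For any such $\alpha$, a unit vector $X\in L_\alpha$ has $S_I(X)=|\alpha|^2=4c$ by Lemma \ref{length}. By \eqref{roots} and \eqref{key}, every unit vector $Y\in L_{\lambda-\alpha}$ satisfies $K_{\HH,I}(X,Y)=3c-4c=-c$. The stated formula follows because $K_{\HH,I}$ is quadratic in each argument.
\end{proof}

\end{document}
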